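\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Ld}{L^2_\diamond(\partial\Omega)}
\newcommand{\inner}[1]{\langle #1\rangle}

\title{A short convergence proof for the regularized monotonicity method in electrical impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The monotonicity method locates conductivity inclusions by testing boundary operators for semidefiniteness. Garde and Staboulis showed that a regularized form of the test converges, uniformly over the test balls, as noise and modelling error vanish. Their proof rests on perturbation theory for the spectrum. In this paper the same theorem is obtained from a single chain of three set inclusions, and the only estimate used is the Cauchy--Schwarz inequality. The argument needs weaker assumptions and gives an explicit admissible regularization parameter. In a separate step we verify the assumption on the modelling error for the complete electrode model, treating the forward map and all of its derivatives with one factorization.
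\end{abstract}

\section{Introduction}

\emph{Electrical impedance tomography} (EIT) images the interior of a body $\Omega$ from currents and voltages on its surface. The conductivity $\gamma$ and the electric potential $u$ are linked by
\[
\nabla\cdot(\gamma\nabla u)=0\quad\text{in }\Omega,
\]
and ideal measurements determine the \emph{Neumann-to-Dirichlet map} $\Lambda(\gamma)$. Often one only wants the set $D$ on which $\gamma$ exceeds a known background $\gamma_0$.

The \emph{monotonicity method} of Tamburrino and Rubinacci \cite{TR} accepts a ball $B$ as part of $D$ if the operator $T(B)=\Lambda(\gamma_0+\beta\chi_B)-\Lambda(\gamma)$ is positive semidefinite. Harrach and Ullrich \cite{HU13} proved that this test recovers the outer shape of $D$. In practice one has only an operator $T_h^\delta(B)$, built from an approximate model and noisy data, and one tests $T_h^\delta(B)+\alpha\id\geq0$ instead. The main theorem of Garde and Staboulis \cite[Theorem~1]{GS17} says that, for admissible $\alpha$, this test converges to the ideal one uniformly in $B$. It was extended to indefinite inclusions in \cite{GS19}.

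The proof in \cite{GS17} follows the bottom of the spectrum of each test operator. A theorem on the continuity of the spectrum \cite[Chapter~V, Theorem~4.10]{Kato} is used to show that this number is a Lipschitz function of the operator. A second lemma, which interchanges a limit and an infimum, shows that admissible parameters exist. The two halves of the theorem are then proved by different arguments.

Our main result is a proof of that theorem (Theorem~\ref{thm:main} below) which needs neither the perturbation theorem nor the two lemmas. We work directly with the collections of accepted balls. The condition on $\alpha$ is itself an inclusion between two such collections, and a perturbation of norm $r$ is absorbed by raising the regularization parameter by $r$. This one rule gives both halves of the theorem and the existence of admissible parameters.

The inequality behind the rule is elementary and is not new. The closest earlier argument is \cite[Remark~3.5]{HU13}. There it shows that a fixed semidefinite operator passes the regularized test, while rejection is deduced from a negative eigenvalue, at a noise level that depends on the operator. Shifted tests also underlie the resolution guarantees in \cite{HU15}. For nonlinear inclusions and a different noise model, Mottola et al.\ \cite{Mottola} enclose the noisy reconstruction between two deterministic sets, using tests on energies. What we add is the observation that the inequality, used at every level of regularization and in both directions, already proves the whole uniform theorem of \cite{GS17}.

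The paper is arranged as follows. Section~\ref{sec:eit} fixes the model and the tests. Section~\ref{sec:reg} contains the main theorem and its complete proof. Section~\ref{sec:cem}, on which that proof does not depend, shows that the theorem applies to the \emph{complete electrode model} (CEM). Section~\ref{sec:concl} concludes.

\section{Monotonicity tests in electrical impedance tomography}\label{sec:eit}

This section recalls the setting of \cite{GS17}. All spaces are real, $\inner{\cdot,\cdot}$ is the inner product of $L^2(\partial\Omega)$, and $\|\cdot\|_\infty$ is the norm of $L^\infty(\Omega)$. Inequalities between self-adjoint operators refer to their quadratic forms.

\subsection{Continuum model}

Let $\Omega\subset\R^n$, $n\geq 2$, be a bounded Lipschitz domain with outer unit normal $\nu$. Let $L^\infty_+(\Omega)$ consist of the bounded functions with positive essential infimum. We write $\Ld$ and $H$ for the subspaces of $L^2(\partial\Omega)$ and $H^1(\Omega)$ whose elements have zero mean on $\partial\Omega$. By Poincar\'e's inequality, $H$ is a Hilbert space under $(u,w)_H=\int_\Omega\nabla u\cdot\nabla w\,dx$. The trace $\tau\colon H\to\Ld$ is bounded into $H^{1/2}(\partial\Omega)$ and hence compact. For $\eta\in L^\infty(\Omega)$ define a self-adjoint operator $A(\eta)$ on $H$ by
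\[
(A(\eta)u,w)_H=\int_\Omega\eta\,\nabla u\cdot\nabla w\,dx .
\]
For $\gamma\in L^\infty_+(\Omega)$ and $f\in\Ld$, the weak form of the problem
\[
\nabla\cdot(\gamma\nabla u)=0\ \text{ in }\Omega,\qquad \nu\cdot\gamma\nabla u=f\ \text{ on }\partial\Omega
\]
is $A(\gamma)u=\tau^*f$. The Neumann-to-Dirichlet map $f\mapsto\tau u$ is therefore the bounded self-adjoint operator
\begin{equation}\label{eq:ND}
\Lambda(\gamma)=\tau A(\gamma)^{-1}\tau^* .
\end{equation}
It is smooth and decreasing in $\gamma$, because inversion of coercive self-adjoint operators is smooth and reverses order.

\subsection{Testing for inclusions}

\begin{definition}\label{def:inc}
Let $\gamma_0\in C^\infty(\overline\Omega)$ be positive, let $\kappa\in L^\infty_+(\Omega)$, and let $D$ be open with $\overline D\subset\Omega$. We call $D$ the \emph{inclusion} of the conductivity $\gamma=\gamma_0+\kappa\chi_D$.
\end{definition}

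From now on $\gamma$ has this form, $\tilde\gamma$ denotes a general conductivity, and $\beta>0$ is fixed. For an open ball $B\subseteq\Omega$ put
\[
T(B)=\Lambda(\gamma_0+\beta\chi_B)-\Lambda(\gamma).
\]
For any family $S=\{S(B)\}$ of bounded self-adjoint operators on $\Ld$ and any $a\in\R$, the balls \emph{accepted at level $a$} form the collection
\[
\M_a(S)=\{B\subseteq\Omega\text{ open ball}: S(B)+a\id\geq0\}.
\]
It grows with $a$. The ideal reconstruction is $\M_0(T)$. For example, if $\partial\Omega$ is smooth, $\gamma_0=\kappa=\beta=1$, and $\Omega\setminus\overline D$ is connected, then by \cite{HU13}
\begin{equation}\label{eq:HU}
D\subseteq\cup\M_0(T)\subseteq\overline D .
\end{equation}
This fact motivates the method. We use it only in Remark~\ref{rem:union}.

\section{Convergence of the regularized reconstruction}\label{sec:reg}

Let $\Lambda_h(\tilde\gamma)$, $h>0$, be an approximate forward model, and let the datum be $\Lambda_h(\gamma)+N^\delta$ with $\|N^\delta\|\leq\delta$. All these operators are bounded and self-adjoint on $\Ld$. The approximate test operators are
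\[
T_h(B)=\Lambda_h(\gamma_0+\beta\chi_B)-\Lambda_h(\gamma),\qquad T_h^\delta(B)=T_h(B)-N^\delta .
\]
Of the model we assume only that
\begin{equation}\label{eq:model}
\|T(B)-T_h(B)\|\leq\rho(h)\ \text{ for all }B,\qquad \lim_{h\to0}\rho(h)=0 .
\end{equation}
In \cite{GS17} the operators are also compact, and it is assumed that
\begin{equation}\label{eq:GS}
\|\Lambda(\tilde\gamma)-\Lambda_h(\tilde\gamma)\|\leq\omega(h)\|\tilde\gamma\|_\infty\ \text{ for all }\tilde\gamma\in L^\infty_+(\Omega),\qquad\lim_{h\to0}\omega(h)=0 .
\end{equation}
By the triangle inequality this implies \eqref{eq:model} with $\rho(h)=\omega(h)(\|\gamma_0\|_\infty+\beta+\|\gamma\|_\infty)$. The following statement therefore contains \cite[Theorem~1]{GS17}.

We keep the original wording of the condition on $\alpha$, in which $\sigma$ denotes the spectrum and $\inf\emptyset=+\infty$. To read it, recall that for a bounded self-adjoint operator $X$ the statements $\inf\sigma(X)\geq t$ and $X\geq t\id$ are the same \cite[Proposition~6.9]{Brezis}.

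\begin{theorem}\label{thm:main}
Assume \eqref{eq:model}, and let $\alpha=\alpha(h,\delta)\in\R$ satisfy
\begin{equation}\label{eq:param}
\delta-\alpha(h,\delta)\leq\inf_{B\in\M_0(T)}\inf\sigma(T_h(B))
\quad\text{and}\quad\lim_{h,\delta\to0}\alpha(h,\delta)=0 .
\end{equation}
Then for each $\lambda>0$ there is an $\varepsilon_\lambda>0$ such that
\begin{equation}\label{eq:main}
\M_0(T)\subseteq\M_{\alpha(h,\delta)}(T_h^\delta)\subseteq\M_\lambda(T)
\end{equation}
for all $h,\delta\in(0,\varepsilon_\lambda]$. More precisely, the left inclusion holds for all $h,\delta>0$, and the right one holds whenever $\alpha+\delta+\rho(h)\leq\lambda$. The choice $\alpha=\delta+\rho(h)$ satisfies \eqref{eq:param}.
\end{theorem}

\begin{proof}
If two families satisfy $\|S(B)-\tilde S(B)\|\leq r$ for all $B$, then the Cauchy--Schwarz inequality gives $\inner{S(B)f,f}\leq\inner{\tilde S(B)f,f}+r\|f\|^2$. Hence
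\begin{equation}\label{eq:shift}
\M_a(S)\subseteq\M_{a+r}(\tilde S)\quad\text{for every }a\in\R .
\end{equation}
The inequality in \eqref{eq:param} says exactly that $\M_0(T)\subseteq\M_{\alpha-\delta}(T_h)$. Applying \eqref{eq:shift} with $r=\delta$ and then with $r=\delta+\rho(h)$, we obtain
\[
\M_0(T)\subseteq\M_{\alpha-\delta}(T_h)\subseteq\M_{\alpha}(T_h^\delta)\subseteq\M_{\alpha+\delta+\rho(h)}(T).
\]
The last level tends to zero as $h,\delta\to0$, which proves \eqref{eq:main}. For $\alpha=\delta+\rho(h)$, which tends to zero, the first inclusion of the chain is itself an instance of \eqref{eq:shift}. So this choice satisfies \eqref{eq:param}.
\end{proof}

The set-theoretic convergence in \cite[Corollary~1]{GS17} follows at once.

\begin{corollary}\label{cor:limit}
Under the assumptions of Theorem~\ref{thm:main},
\[
\lim_{h,\delta\to0}\M_{\alpha(h,\delta)}(T_h^\delta)=\M_0(T)=\bigcap_{h,\delta>0}\M_{\alpha(h,\delta)}(T_h^\delta).
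\]
\end{corollary}

\begin{proof}
A ball in $\M_0(T)$ is accepted for all $h,\delta>0$. For any other ball $B$ there is an $f$ with $\inner{T(B)f,f}<0$. Then $B\notin\M_\lambda(T)$ for some $\lambda>0$, and $B$ is rejected for all $h,\delta\leq\varepsilon_\lambda$.
\end{proof}

\begin{remark}\label{rem:lin}
The proof uses neither the form of $T$ nor the shape of the test sets. It applies unchanged to any subfamily of balls. It also applies to the linearized test operators
\[
\Lambda(\gamma_0)+\beta\Lambda'(\gamma_0)\chi_B-\Lambda(\gamma)
\quad\text{and}\quad
\Lambda_h(\gamma_0)+\beta\Lambda_h'(\gamma_0)\chi_B-\Lambda_h(\gamma)
\]
in place of $T(B)$ and $T_h(B)$, as soon as they satisfy \eqref{eq:model}.
\end{remark}

\begin{remark}
The spectral estimate from which \cite{GS17} starts is here a by-product. The number $-\inf\sigma(S(B))$ is the least level at which $S$ accepts $B$. Using \eqref{eq:shift} in both directions thus gives $|\inf\sigma(T_h^\delta(B))-\inf\sigma(T(B))|\leq\delta+\rho(h)$ for every $B$.
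\end{remark}

\begin{remark}\label{rem:union}
It is asked in \cite[Section~3]{GS17} whether Corollary~\ref{cor:limit} also holds for the unions of the accepted balls. In general it does not. Let $B$ shrink to its centre $x\in\Omega$. Then $A(\chi_B)\to0$ strongly, since $\|A(\chi_B)u\|_H^2\leq\int_B|\nabla u|^2dx$. As $\tau^*$ is compact,
\[
\Lambda(\gamma_0)-\Lambda(\gamma_0+\beta\chi_B)=\beta\,\tau A(\gamma_0+\beta\chi_B)^{-1}A(\chi_B)A(\gamma_0)^{-1}\tau^*\to0
\]
in norm. Thus $T(B)\to\Lambda(\gamma_0)-\Lambda(\gamma)\geq0$, and so $\cup\M_\lambda(T)=\Omega$ for every $\lambda>0$. For the admissible choice $\alpha=2\delta+\rho(h)$, rule \eqref{eq:shift} gives $\M_\delta(T)\subseteq\M_\alpha(T_h^\delta)$. The accepted balls then cover $\Omega$ for all $h,\delta>0$, in contrast to \eqref{eq:HU}. This does not affect a fixed finite family of balls, which by Corollary~\ref{cor:limit} is classified as in the ideal test once $h$ and $\delta$ are small.
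\end{remark}

\section{Approximating the continuum model by electrode data}\label{sec:cem}

We now verify \eqref{eq:model} for the CEM. An error of order $h$ was proved by Hyv\"onen \cite{Hyvonen} for the forward map, and in \cite{GS17} for its derivatives, when the conductivity is regular near $\partial\Omega$. Test balls may touch $\partial\Omega$, so \eqref{eq:model} also calls for a bound without such regularity; for estimates of that kind see Felisi and Rondi \cite{FR}. We claim no novelty for the rates. We derive them together by writing the CEM in the form \eqref{eq:ND}. Eliminating the electrode voltages and differentiating an abstract variational problem (cf.\ \cite{LR}) are standard devices. A different factorization, for differences of measurement maps, is used in \cite{AAFS}.

\subsection{Complete electrode model}

Let the electrodes $E_1,\dots,E_k$ be disjoint non-empty open subsets of $\partial\Omega$ with contact impedances $z_j>0$. Let $\R^k_\diamond$ be the space of vectors with zero sum. For $\tilde\gamma\in L^\infty_+(\Omega)$ and $I\in\R^k_\diamond$ there is a unique pair $(v,V)\in H^1(\Omega)\oplus\R^k_\diamond$ such that
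\begin{equation}\label{eq:cem}
\int_\Omega\tilde\gamma\nabla v\cdot\nabla w\,dx+\sum_{j=1}^k\frac1{z_j}\int_{E_j}(v-V_j)(w-W_j)\,dS=I\cdot W
\end{equation}
for all $(w,W)\in H^1(\Omega)\oplus\R^k$ \cite{SCI}. The measurement map is $R(\tilde\gamma)I=V$.

Following \cite{Hyvonen,GS17}, choose disjoint open \emph{extended electrodes} $E_j\subseteq E_j^+\subseteq\partial\Omega$, and let $h$ be their largest diameter. Put
\[
QW=\sum_{j=1}^kW_j\chi_{E_j^+},\qquad (Pg)_j=\frac1{|E_j|}\int_{E_j}g\,dS,\qquad Z=\operatorname{diag}\big(z_j/|E_j|\big),
\]
and let $L$ be the orthogonal projection of $L^2(\partial\Omega)$ onto $\Ld$. We assume that
\begin{equation}\label{eq:geom}
|E_j|\geq c|E_j^+|,\qquad
\|(\id-QP)g\|_{L^2(\partial\Omega)}\leq C_Ph\|\nabla g\|_{L^2(\partial\Omega)},\qquad z_j\geq z_*
\end{equation}
for all $j$ and all $g\in H^1(\partial\Omega)$, with positive constants independent of the electrode configuration. The first two conditions are those of \cite{GS17}. The third makes explicit that the contact impedances do not degenerate as $h\to0$. Taking $g=1$ shows that the $E_j^+$ cover $\partial\Omega$ up to a null set. Hence $Q^*$ maps $\Ld$ into $\R^k_\diamond$, and we may define
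\[
\Lambda_h(\tilde\gamma)=LQ(R(\tilde\gamma)-Z)Q^*\quad\text{on }\Ld .
\]
Constants $C$ below may depend on $\Omega$, $c$, $C_P$ and $z_*$, but not on $h$.

\subsection{Comparing $\Lambda_h$ with $\Lambda$}

\begin{lemma}\label{lem:fact}
There are operators $\tau_h\colon H\to\Ld$ and $K_h=K_h^*\colon H\to H$, independent of $\tilde\gamma$, such that
\[
\Lambda_h(\tilde\gamma)=\tau_h(A(\tilde\gamma)+K_h)^{-1}\tau_h^*,\qquad
\|\tau-\tau_h\|\leq Ch^{1/2},\qquad 0\leq K_h\leq Ch\id .
\]
In particular, $\Lambda_h(\tilde\gamma)$ is self-adjoint and smooth in $\tilde\gamma$.
\end{lemma}

\begin{proof}
Define $\tau_h=LQP\tau$ and
\[
(K_hu,w)_H=\sum_{j=1}^k\frac1{z_j}\int_{E_j}\big(u-(Pu)_j\big)\big(w-(Pw)_j\big)\,dS .
\]
Let $f\in\Ld$, let $(v,V)$ solve \eqref{eq:cem} with $I=Q^*f$, and let $v_0\in H$ be $v$ minus its boundary mean. Testing with $(0,W)$ gives $V-ZI=Pv$, so $\Lambda_h(\tilde\gamma)f=LQPv=\tau_hv_0$. Next test with $(w,Pw)$ for $w\in H$. The right side is $\inner{f,\tau_hw}$. On the left, $v-V_j$ may be replaced by $v_0-(Pv_0)_j$, because they differ by a constant and $w-(Pw)_j$ has zero mean on $E_j$. Thus $(A(\tilde\gamma)+K_h)v_0=\tau_h^*f$, which proves the factorization.

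By \eqref{eq:geom} and the Cauchy--Schwarz inequality, $\id-QP$ has norm at most $1+c^{-1/2}$ on $L^2(\partial\Omega)$. From $H^1(\partial\Omega)$ to $L^2(\partial\Omega)$ its norm is at most $Ch$. Interpolation, with $H^{1/2}(\partial\Omega)=(L^2(\partial\Omega),H^1(\partial\Omega))_{1/2,2}$ \cite[Appendix~B]{McLean}, yields $\|(\id-QP)\tau\|\leq Ch^{1/2}$. Both bounds follow, since
\[
\tau-\tau_h=L(\id-QP)\tau,\qquad 0\leq(K_hw,w)_H\leq z_*^{-1}\|(\id-QP)\tau w\|_{L^2(\partial\Omega)}^2 .\qedhere
\]
\end{proof}

For the rate $h$, and only for that, we need Ne\v{c}as' regularity theorem \cite[Theorem~4.24]{McLean}. It states that if $y\in H^1(\Omega)$ and the right side below is finite, then $y|_{\partial\Omega}\in H^1(\partial\Omega)$ and
\begin{equation}\label{eq:necas}
\|y\|_{H^1(\partial\Omega)}\leq C\big(\|\nu\cdot\gamma_0\nabla y\|_{L^2(\partial\Omega)}+\|\nabla\cdot(\gamma_0\nabla y)\|_{L^2(\Omega)}+\|y\|_{H^1(\Omega)}\big),
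\end{equation}
where $C$ depends on $\Omega$ and $\gamma_0$. We write $\Lambda^{(\ell)}(\tilde\gamma;\eta)$ for the $\ell$th derivative of $t\mapsto\Lambda(\tilde\gamma+t\eta)$ at $t=0$, and likewise for $\Lambda_h$.

\begin{theorem}\label{thm:cem}
Assume \eqref{eq:geom}, and fix an integer $\ell\geq0$ and a number $m>0$. For all $\tilde\gamma,\eta\in L^\infty(\Omega)$ with $\tilde\gamma\geq m$,
\[
\|\Lambda^{(\ell)}(\tilde\gamma;\eta)-\Lambda_h^{(\ell)}(\tilde\gamma;\eta)\|\leq Ch^{1/2}\|\eta\|_\infty^\ell ,
\]
where $C$ depends also on $\ell$ and $m$. If $\tilde\gamma-\gamma_0$ and $\eta$ vanish outside a compact set $F\subset\Omega$, then $h^{1/2}$ can be replaced by $h$, with $C$ depending in addition on $F$ and $\gamma_0$.
\end{theorem}

\begin{proof}
By homogeneity it suffices to prove the bounds $Ch^{1/2}$ and $Ch$ for $\|\eta\|_\infty\leq1$. The operators $G=A(\tilde\gamma)^{-1}$ and $G_h=(A(\tilde\gamma)+K_h)^{-1}$ have norm at most $1/m$, and $G-G_h=GK_hG_h$ has norm at most $Ch$. Exchanging one factor at a time, we see that the self-adjoint operators
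\[
X=G(A(\eta)G)^\ell,\qquad X_h=G_h(A(\eta)G_h)^\ell
\]
satisfy $\|X\|\leq C$ and $\|X-X_h\|\leq Ch$. By the Neumann series, the difference to be estimated is $(-1)^\ell\ell!$ times
\begin{equation}\label{eq:split}
\tau X\tau^*-\tau_hX_h\tau_h^*=eX\tau^*+(eX\tau^*)^*-eXe^*+\tau_h(X-X_h)\tau_h^*,
\end{equation}
where $e=\tau-\tau_h$. By Lemma~\ref{lem:fact} and $h\leq\operatorname{diam}\Omega$, the first two terms have norm at most $Ch^{1/2}$, and the last two at most $Ch$. This proves the first claim.

For the second claim we must show $\|eX\tau^*\|\leq Ch$. Let $w=X\tau^*f$ with $\|f\|=1$, so that $\|w\|_H\leq C$. If $\ell=0$, then $A(\tilde\gamma)w=\tau^*f$. If $\ell\geq1$, then $A(\tilde\gamma)w$ lies in the range of $A(\eta)$. In both cases $\nabla\cdot(\gamma_0\nabla w)=0$ in $\Omega\setminus F$, and the Neumann datum of $w$ on $\partial\Omega$ is $f$ or $0$, respectively. Fix a smooth function $\varphi$ that vanishes near $F$ and equals $1$ near $\partial\Omega$. Then $y=\varphi w$ has the same trace and Neumann datum as $w$, and
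\[
\nabla\cdot(\gamma_0\nabla y)=2\gamma_0\nabla\varphi\cdot\nabla w+w\,\nabla\cdot(\gamma_0\nabla\varphi)
\]
has $L^2(\Omega)$-norm at most $C$. So \eqref{eq:necas} gives $\|\tau w\|_{H^1(\partial\Omega)}\leq C$, and \eqref{eq:geom} gives $\|ew\|\leq\|(\id-QP)\tau w\|\leq Ch$.
\end{proof}

\begin{corollary}
Under \eqref{eq:geom}, the CEM satisfies \eqref{eq:model} with $\rho(h)=Ch^{1/2}$, both for the test $T$ and for the linearized test of Remark~\ref{rem:lin}. If the balls are confined to a fixed compact subset of $\Omega$, one may take $\rho(h)=Ch$. In each case $C$ is independent of $B$ and $h$, so Theorem~\ref{thm:main} and Corollary~\ref{cor:limit} apply.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:cem} with $m=\min\gamma_0$. Take $\ell=0$ for the conductivities $\gamma$, $\gamma_0$ and $\gamma_0+\beta\chi_B$, and take $\ell=1$ for $\tilde\gamma=\gamma_0$ and $\eta=\beta\chi_B$. For the rate $h$, let $F$ contain $\overline D$ and all the test balls.
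\end{proof}

\begin{remark}
The dependence on $m$ in Theorem~\ref{thm:cem} cannot be dropped. If $f\neq0$ and $Q^*f=0$, then a constant conductivity $t$ gives $(\Lambda(t)-\Lambda_h(t))f=t^{-1}\Lambda(1)f$, which is unbounded as $t\to0$. Hence the CEM does not satisfy \eqref{eq:GS} with one function $\omega$ for all conductivities. This is the reason for stating Theorem~\ref{thm:main} under the weaker condition \eqref{eq:model}.
\end{remark}

\section{Conclusions}\label{sec:concl}

The convergence theorem of Garde and Staboulis follows from the single rule \eqref{eq:shift}, for their full class of regularization parameters. No spectral perturbation theory, compactness or interchange of limits is needed. With $\alpha=\delta+\rho(h)$, the computed collection of balls lies between the ideal collections at levels $0$ and $2\alpha$. For the complete electrode model, one factorization gives $\rho(h)=O(h^{1/2})$ over all test balls, and $\rho(h)=O(h)$ over balls that keep a fixed distance from the boundary.

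\end{document}
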